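\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath}

\begin{document}
\title{The maximum yield of Bose-Einstein condensation in arbitrarily shaped dynamic traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of a trapped gas can be Bose condensed by elastic collisions when a trap of finite depth may be reshaped at will. From the quantum Boltzmann equation we derive an explicit ceiling on the yield, valid for every trap sequence and arbitrarily far from equilibrium. For an initial entropy $s_0$ per atom and a large dimensionless time $X$, the fraction of atoms that fail to reach the condensate is asymptotically at least $s_0/\ln X$. With three-body recombination, this fraction is three times larger for any sequence that keeps the gas as a single thermal cloud, including optimised ramps, dimple traps and power-law transformations. Within the standard rate equations of evaporation we construct sequences that reach both limits. The optimal one collects the evaporated atoms and processes them again at higher temperatures. Finite-time bounds are evaluated for realistic $^{87}$Rb parameters.
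\end{abstract}

\maketitle

\section{Introduction}

Holographic and time-averaged optical potentials allow the depth, size and shape of an atom trap to be varied independently. Bruce \emph{et al.}~\cite{Bruce} proposed to use this freedom for the efficient production of Bose-Einstein condensates, by following evaporation with an adiabatic change of the order of a power-law trap~\cite{Pinkse}. They estimated that 20\% of the loaded atoms can be brought to the transition, or alternatively that 2\% can be placed in the condensate. Other routes to high efficiency include dimple traps~\cite{StamperKurn,Dutta}, dynamically shaped traps~\cite{Roy,Hetzel} and numerically optimised ramps~\cite{Sackett,Yamashita03,Olson}. For example, Ref.~\cite{Olson} reports pure condensates holding 4\% of the loaded atoms.

These optimisations are carried out within a chosen family of traps, and usually assume a thermal cloud. In that setting the efficiency is known to grow only slowly with the ratio of elastic collisions to losses~\cite{KvD}. General limits are known for collisionless gases~\cite{KP}. With collisions, however, the $H$ theorem alone gives no useful limit, because an atom discarded from a sufficiently empty region of phase space carries arbitrarily large entropy. To our knowledge, the best yield over all trap sequences has not been determined.

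In this paper we find its asymptotic value. Let $Y$ be the final condensate number divided by the initial atom number $N_0$, and $s_0$ the initial entropy per atom in units of $k_B$. For atoms of mass $m$ and elastic cross section $\sigma$, a maximum trap depth $A$, an available time $t$ and a vacuum lifetime $\tau$, we define
\begin{equation}
\Lambda=\frac{2m\sigma A^2}{\pi^2\hbar^3},\quad t_*=\min(t,\tau),\quad X=\Lambda t_*, \label{eq:X}
\end{equation}
and $\ell=\ln X$. As $t_*\to\infty$ with the other parameters fixed, the optimum is
\begin{equation}
1-Y_{\max}=\frac{s_0}{\ell+O(\ln\ell)}, \label{eq:main}
\end{equation}
whatever the three-body loss coefficient $K$. If $K>0$ and the gas is kept as a single thermal cloud, the optimum is instead
\begin{equation}
1-Y_{\max}^{\rm single}=\frac{3s_0}{\ell+O(\ln\ell)}. \label{eq:single}
\end{equation}
The upper bounds on $Y$ follow from the full kinetic equation. The sequences that attain them are analysed with the usual quasi-equilibrium rate equations.

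Section~\ref{sect:model} specifies the kinetic model, and Sec.~\ref{sect:bounds} derives the two ceilings. Section~\ref{sect:evap} gives an evaporation sequence that attains Eq.~(\ref{eq:single}), and a worked example with the parameters of Ref.~\cite{Bruce}. Section~\ref{sect:recycle} combines evaporation with adiabatic transformations to attain Eq.~(\ref{eq:main}).

\section{Modelling Arbitrary Traps} \label{sect:model}

We describe the gas by its occupation number $f(\mathbf r,\mathbf p,t)$, so that $N=\int f\,d\xi$ with $d\xi=d^3r\,d^3p/h^3$. It obeys the quantum Boltzmann equation~\cite{UU}
\begin{equation}
\partial_tf_1+\{f_1,H\}=-\int\frac{d^3p_2}{h^3}\,d\sigma\,|\mathbf v_1-\mathbf v_2|\,J-\nu f_1, \label{eq:UU}
\end{equation}
where, for the elastic collision $1+2\to3+4$,
\begin{equation}
J=f_1f_2(1+f_3)(1+f_4)-f_3f_4(1+f_1)(1+f_2).
\end{equation}
A condensate is the limit of a narrow peak in $f$~\cite{ZNG}. Mean-field shifts of the collision energies are neglected.

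The potential in $H=p^2/2m+U(\mathbf r,t)$ is arbitrary. It may have several wells and may change at any speed. The loss rate $\nu(\mathbf r,\mathbf p,t)\geq1/\tau$ is also arbitrary, and includes any deliberate selective removal of atoms. At density $n$, three-body recombination contributes a rate per atom between $Kn^2/6$ and $Kn^2$, which is no smaller for thermal than for condensed atoms~\cite{Kagan}.

The only restriction on the trap is its depth: an atom whose kinetic energy exceeds $A$ leaves without colliding again. Methods that export entropy through scattered photons, such as direct laser cooling to degeneracy~\cite{Hu}, lie outside this model.

\section{Entropy Conditions} \label{sect:bounds}

Our approach is to cap the entropy that a single atom can carry. Fix $L>0$, and write
\begin{equation}
\epsilon=e^{-L},\qquad u=\frac{f}{1+f},\qquad w=\max(u,\epsilon).
\end{equation}
We define the capped entropy $S_L$ and its complement $G$ by
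\begin{align}
S_L&=\int d\xi\int_0^{f}\min\left[L,\ \ln\left(1+\frac1x\right)\right]dx, \label{eq:SL}\\
G&=LN-S_L=\int g(f)\,d\xi .
\end{align}
Here $g(0)=0$ and $g'(f)=\ln(w/\epsilon)\geq0$. For $L\to\infty$, $S_L$ becomes the usual entropy $S$. Using $\ln z\leq\sqrt z$ in the omitted part of the integrand gives, for $\epsilon\leq1/2$,
\begin{equation}
0\leq S-S_L\leq3\sqrt\epsilon\int\sqrt f\,d\xi . \label{eq:cap}
\end{equation}
The difference is thus exponentially small in $L$ for a thermal initial state.

Motion in the trap conserves $G$, by Liouville's theorem. Removing atoms cannot increase $G$, since $g'\geq0$. Finally, $g(f)/f\to L$ for large $f$, so a condensate of $N_c$ atoms requires $G\geq LN_c$. It remains to find how fast collisions can increase $G$.

Let $d\mathcal R=d^3r\,d^3p_1\,d^3p_2\,d\sigma\,|\mathbf v_1-\mathbf v_2|/h^6$. This measure is invariant under exchange of the two atoms and under reversal of the collision. The standard symmetrisation therefore gives
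\begin{equation}
\dot G_{\rm coll}=\frac14\int J\Delta\,d\mathcal R=\frac12\int_{J>0}J\Delta\,d\mathcal R, \label{eq:sym}
\end{equation}
with $\Delta=\ln(w_3w_4/w_1w_2)$. Collisions that eject an atom are included, because $f=0$ and $g'(0)=0$ outside the trap.

We claim that for any occupation numbers with $J>0$,
\begin{equation}
J\Delta\leq\epsilon'(f_3+f_4),\qquad\epsilon'=\frac{\epsilon}{(1-\sqrt\epsilon)(1-\epsilon)}. \label{eq:point}
\end{equation}
To prove this we may assume $\Delta>0$, $u_1\geq u_2$ and $u_3\geq u_4$. Note that $J=\Pi\,(u_1u_2-u_3u_4)$, where $\Pi=\prod_i(1+f_i)$. If $u_4\geq\epsilon$, then $w_3w_4=u_3u_4<u_1u_2\leq w_1w_2$. If $u_3\leq\epsilon$, then $w_3w_4=\epsilon^2\leq w_1w_2$. Both contradict $\Delta>0$. Hence $u_4<\epsilon<u_3$, so that $w_3w_4=\epsilon u_3$ and $u_2^2\leq w_1w_2<\epsilon$. Using $J\leq\Pi w_1w_2$, $\Delta\leq e^\Delta-1$ and $w_1w_2\geq\epsilon u_1$, we find
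\begin{align}
J\Delta&\leq\Pi\,(\epsilon u_3-w_1w_2)\leq\epsilon\,\Pi\,(u_3-u_1)\nonumber\\
&=\epsilon\,(f_3-f_1)(1+f_2)(1+f_4).
\end{align}
Since $1+f=1/(1-u)$, Eq.~(\ref{eq:point}) follows. It holds for arbitrarily large occupations, and so also covers collisions that involve a condensate.

Equations (\ref{eq:sym}) and (\ref{eq:point}) give $\dot G\leq\epsilon'\int_{J>0}f_3\,d\mathcal R$. If $J>0$, both incoming atoms are trapped, so $v_3^2+v_4^2\leq2v_A^2$ with $v_A^2=2A/m$. We change to the outgoing variables. At fixed $x=v_3^2/v_A^2\leq1$, the integral over the allowed ball of velocities $\mathbf v_4$ is
\begin{equation}
\int|\mathbf v_3-\mathbf v_4|\,d^3v_4=\pi v_A^4\left(4-\frac{8x}{3}+\frac{4x^2}{15}\right)\leq4\pi v_A^4 .
\end{equation}
As $4\pi v_A^4\sigma(m/h)^3=\Lambda$, we obtain
\begin{equation}
\dot G\leq\epsilon'\Lambda N. \label{eq:H}
\end{equation}
This holds at each instant, with $\Lambda$ evaluated for any upper bound on the kinetic energies at that instant.

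Background losses imply $\int N\,dt\leq N_0t_*$. Integrating Eq.~(\ref{eq:H}) and using $G\geq LN_c$, we conclude that every sequence obeys
\begin{equation}
Y\leq1-\frac{S_L(0)/N_0-\epsilon'X}{L}\qquad\text{for all }L>0. \label{eq:ceiling}
\end{equation}
The choice $L=\ell+\ln\ell$, together with Eq.~(\ref{eq:cap}), gives $1-Y\geq[s_0-O(1/\ell)]/(\ell+\ln\ell)$. This is the ceiling in Eq.~(\ref{eq:main}).

Equation~(\ref{eq:ceiling}) is already restrictive at laboratory time scales. The $^{87}$Rb cloud of Ref.~\cite{Bruce} has $N_0=3\times10^5$, temperature $91~\mu$K and phase-space density $10^{-4}$, in a parabolic trap of depth $A/k_B=910~\mu$K. Hence $s_0\simeq4+\ln10^4\simeq13.2$, and Eq.~(\ref{eq:cap}) gives $S_L(0)/N_0>13.1$ for $L\geq23$. With $\sigma=8\pi(5.3~{\rm nm})^2$ we have $\Lambda=2.78\times10^9~{\rm s}^{-1}$. Choosing $L=13.1/(1-Y)-1$ in Eq.~(\ref{eq:ceiling}) gives $X\geq(1-Y)/\epsilon'$. Thus $Y=1/2$ requires both the duration and the vacuum lifetime to exceed 15~s. For $Y=0.6$ they must exceed two hours, and for $Y=2/3$ they must exceed $5\times10^6$~s.

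We now turn to conventional sequences, for which recombination forces a lower ceiling. We call a sequence \emph{single-cloud} if at each time there is a temperature $T$, with thermal wavelength $\lambda=h/\sqrt{2\pi mk_BT}$, such that:
\begin{itemize}
\item[(i)] no trapped atom has kinetic energy above $\ell^2k_BT$;
\item[(ii)] all but at most $N_0/8$ of the trapped atoms are at points of phase space where $n(\mathbf r)\lambda^3\geq u/3$.
\end{itemize}
For example, consider a Bose-Einstein distribution with truncation parameter $\eta\leq\ell^2$ and local fugacity $z(\mathbf r)$, in a trap of any shape. It has $u\leq z$, and $n\lambda^3\geq0.42z$ wherever the potential is at least $k_BT$ below the rim. It qualifies whenever that region holds seven eighths of the atoms, as it does in ordinary evaporation, in dimple loading and in both stages of Ref.~\cite{Bruce}.

Take $L=\ell/3+5\ln\ell$, with $\ell$ large enough that $L\geq4s_0$. Let $t_1$ be the last time at which $G\leq G(0)$. At any later time $LN-S_L>LN_0-s_0N_0$, which implies
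\begin{equation}
S_L<s_0N_0,\qquad N>3N_0/4 .
\end{equation}
By Eq.~(\ref{eq:SL}), each atom contributes at least $\min[L,\ln(1/u)]$ to $S_L$. Fewer than $N_0/2$ atoms can therefore have $u<e^{-2s_0}$. By (ii), at least $N_0/8$ atoms are then at densities $n\geq e^{-2s_0}/(3\lambda^3)$. Recombination cannot remove more than $N_0$ atoms in total, so
\begin{equation}
\frac{Ke^{-4s_0}}{432}\int_{t_1}^{t}\frac{dt'}{\lambda^6}\leq1 .
\end{equation}
Hence $\int T^3dt'$ is bounded independently of $X$. The interval is no longer than $t_*$, because $N>3N_0/4$ on it. H\"older's inequality then gives $\int T^2dt'=O(t_*^{1/3})$.

By (i), we may replace $A$ with $\ell^2k_BT$ in Eq.~(\ref{eq:H}). It follows that
\begin{equation}
G(t)-G(0)\leq N_0\,O(\ell^4X^{1/3}e^{-L})=N_0\,O(1/\ell).
\end{equation}
Therefore $1-Y\geq[s_0-O(1/\ell)]/(\ell/3+5\ln\ell)$, which is the ceiling in Eq.~(\ref{eq:single}).

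\section{Evaporative Cooling Sequence} \label{sect:evap}

To approach these ceilings we use box traps~\cite{Gaunt}, the infinite-order limit of power-law traps. From here on we work with the standard deep-trap rate equations~\cite{Luiten,Yamashita99,Olson}. Each sample is an ideal Bose gas in equilibrium, atoms scattered above the rim $\eta k_BT$ leave it, and truncation is neglected in its thermodynamic functions. Changes of volume are isentropic and take negligible time, so the temperature is a control parameter. For the asymptotic results we start from an equilibrium gas in a box, with entropy $s_0$ per atom.

With chemical potential $\mu$ and $Z=P/(nk_BT)\leq1$, where $P$ is the pressure, the mean energy per atom is $3Zk_BT/2$ and the entropy per atom is $s=5Z/2-\mu/k_BT$. Below the transition at $s_c=1.284$, the thermal fraction is $s/s_c$. The density satisfies
\begin{equation}
\begin{aligned}
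n\lambda^3&=3.354/s &&\text{for }s\leq s_c,\\
n\lambda^3&\leq e^{5/2-s} &&\text{for }s\geq1/2 .
\end{aligned} \label{eq:density}
\end{equation}
Above the transition, the second line holds because the heat capacity per atom exceeds $3k_B/2$, so that $s$ approaches its classical value from below as $T$ increases. For $1/2\leq s\leq s_c$ it follows from the first line.

We characterise the rim by its occupation number, approximately $e^{-q}$, and define
\begin{equation}
q=\eta-\frac{\mu}{k_BT},\qquad y=q-s=\eta-\frac{5Z}{2}.
\end{equation}
For a density of states $\rho$, the evaporation rate per atom is~\cite{Luiten,Yamashita99}
\begin{equation}
\Gamma_{\rm ev}=\frac{m\sigma}{\pi^2\hbar^3N}\int dE_1dE_2dE_3\,\rho(E_3)f_1f_2(1+f_3),
\end{equation}
integrated over $E_1,E_2<\eta k_BT<E_4=E_1+E_2-E_3$. Write $E_4=(\eta+x)k_BT$ and $E_3=(\eta-b)k_BT$. Then $f_1f_2(1+f_3)\geq u_1u_2(1+f_3)=f_3e^{-q-x}$, and $E_1$ ranges over an interval of length $(b-x)k_BT$. Since $\int_0^b(b-x)e^{-x}dx\geq b-1$ and the mean of $b$ is $\eta-3Z/2\geq y$, we obtain
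\begin{equation}
\Gamma_{\rm ev}\geq\Gamma_0(y-1),\qquad\Gamma_0=\frac\Lambda2\left(\frac{k_BT}{A}\right)^2e^{-q}. \label{eq:rate}
\end{equation}
This holds on both sides of the transition.

Removing an atom of energy $E$ lowers the total entropy by $(E-\mu)/k_BT$, which is at least $q$ for an evaporated atom. The other losses occur at a rate $\Gamma_{\rm loss}\leq1/\tau+Kn^2$. In a box they remove at least the mean energy per atom, and hence an entropy of at least $s-Z$. Therefore
\begin{equation}
-\dot s\geq y\Gamma_{\rm ev}-\Gamma_{\rm loss}\geq\Gamma_0\,y(y-1)-\Gamma_{\rm loss}. \label{eq:sdot}
\end{equation}
Combining the first inequality with $\dot N/N=-\Gamma_{\rm ev}-\Gamma_{\rm loss}$ gives
\begin{equation}
\ln\frac{N_f}{N_i}\geq-\int_{s_f}^{s_i}\frac{ds}{y}-\int\left(1+\frac1y\right)\Gamma_{\rm loss}\,dt. \label{eq:number}
\end{equation}
If $q$ is held constant and $y\geq1$, this becomes a lever rule,
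\begin{equation}
\frac{N_f}{N_i}\geq\frac{q-s_i}{q-s_f}\,\exp\left(-2\int\Gamma_{\rm loss}\,dt\right). \label{eq:lever}
\end{equation}

To attain Eq.~(\ref{eq:single}), we hold
\begin{equation}
k_BT=AX^{-1/3}\ell^{-2},\qquad q=\ell/3-6\ln\ell,
\end{equation}
and evaporate until $s=\ell^{-2}$. Then $\Gamma_0=\ell^2/2t_*$, while Eq.~(\ref{eq:density}) gives $Kn^2=O(\ell^{-2}/t_*)$. By Eq.~(\ref{eq:sdot}) the sequence lasts $O(t_*/\ell^4)$, so $\int\Gamma_{\rm loss}dt=O(\ell^{-4})$. The final thermal fraction is $O(\ell^{-2})$. Equation~(\ref{eq:lever}) gives $1-Y\leq s_0/q+O(\ell^{-2})$, as required.

The same inequalities give a finite-time guarantee for the cloud of Ref.~\cite{Bruce}. We take $K=3.2\times10^{-29}~{\rm cm^6\,s^{-1}}$, consistent with the loss rate quoted there, and assume $\tau=100$~s. As in that work, we allow one second for an isentropic change of trap order, here from parabolic to box. This costs about 1\% of the atoms. We then follow Table~\ref{tab:seq}, choosing $T$ so that $\Gamma_0=0.03~{\rm s}^{-1}$ throughout.

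\begin{table}[t]
\caption{\label{tab:seq}An evaporation sequence for $^{87}$Rb. The last two columns are upper bounds on the loss rate and the duration.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$s$ & $q$ & $y$ & $\Gamma_{\rm loss}$ (s$^{-1}$) & Time (s)\\
\hline
$13.2\to10.5$ & $19.5$ & $6.3\to9$ & 0.042 & 1.94\\
$10.5\to0.5$ & $5.5+4s/3$ & $9\to17/3$ & 0.042 & 8.07\\
$0.5\to0.25$ & $37/6$ & $17/3\to71/12$ & 0.12 & 0.36
\end{tabular}
\end{ruledtabular}
\end{table}

The temperature falls from $72.5~\mu$K to 92~nK, with $6.1<\eta\leq11.5$, so the depth stays below $A$. Equation~(\ref{eq:density}) bounds the density by $3.16\times10^{13}~{\rm cm}^{-3}$ in the first two segments and by $5.8\times10^{13}~{\rm cm}^{-3}$ in the third. This gives the tabulated loss rates.

The integrals $\int ds/[\Gamma_0y(y-1)]$ over the three segments are 1.835, 7.637 and 0.300~s. Since $\Gamma_0y(y-1)>0.793~{\rm s}^{-1}$, losses lengthen the first two by a factor of at most 1.056, and the last by at most 1.18. Thus $\int\Gamma_{\rm loss}dt<0.47$, and Eq.~(\ref{eq:number}) gives
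\begin{equation}
\frac{N_f}{N_i}\geq\frac{6.3}{9}\left(\frac{17}{27}\right)^3\frac{68}{71}\,e^{-0.47\times20/17}>0.096 .
\end{equation}
The condensate fraction exceeds 0.80. Including the initial transformation, $Y>0.075$ in under 12~s, or more than $2.2\times10^4$ condensed atoms, compared with 6000 in Ref.~\cite{Bruce}.

One may instead stop at $s=8.47$, from which the power-law transformation of Ref.~\cite{Bruce} reaches the transition. The same calculation leaves 47\% of the atoms at that point, compared with 20\%. These comparisons do not isolate the effect of the trap shape. Reference~\cite{Bruce} assumes a typical experimental evaporation efficiency, whereas ours follows from the rate equations. Our final box, about $5~\mu$m in radius, also needs finer optical resolution than the patterns shown there.

\section{Adiabatic Transformations and Recycling} \label{sect:recycle}

The factor of three in Eq.~(\ref{eq:single}) arises because a degenerate gas must be cold to survive recombination. By Eq.~(\ref{eq:rate}), a cold gas cannot evaporate quickly at large $q$. The evaporated vapour, however, is far from degeneracy and can safely be compressed to a much higher temperature. We exploit this with a counterflow cascade, an arrangement familiar from isotope separation~\cite{Cohen}. Reshaping a trap to separate regions of high and low entropy was proposed in Refs.~\cite{Bernier,Ho}, and the distillation of a condensate between wells was observed in Ref.~\cite{Shin}.

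Let $Q=\ell-4\ln\ell$ and $q_j=jQ/8$, with $\ell$ large. A sample may be assigned \emph{grade} $j$ if its entropy per atom is at most $q_j+7\ln Q$. Stage $j$, for $1\leq j\leq7$, evaporates a sample of grade $j$ at
\begin{equation}
q=q_{j+1},\qquad k_BT_j=\frac AQ\,e^{(q_{j+1}-Q)/2}. \label{eq:stage}
\end{equation}
The depth is at most $qk_BT_j\leq A$. For $j\geq2$ the stage stops as soon as $s\leq q_{j-1}$, leaving a residue of grade $j-1$. Stage 1 stops at $s=Q^{-2}$, and its residue is stored as finished condensate.

Every stage has $\Gamma_0\geq\ell^2/2t_*$ and $y\geq Q/8-7\ln Q$. Up to constants and powers of $\ell$, Eqs.~(\ref{eq:density}) and (\ref{eq:stage}) bound $Kn^2t_*$ by
\begin{equation}
\exp\left[Q+\tfrac32(q_{j+1}-Q)-2q_{j-1}\right]=e^{-(j+1)Q/16}. \label{eq:three}
\end{equation}
Recombination is therefore negligible in every stage. It is also negligible for waiting samples, which we hold at $T_1$. By Eq.~(\ref{eq:sdot}) each stage lasts $O(t_*/\ell^3)$, and by Eq.~(\ref{eq:lever}) it evaporates a fraction
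\begin{equation}
\phi\leq\tfrac12+\delta,\qquad\delta=O(\ln Q/Q). \label{eq:half}
\end{equation}

The vapour from stage 7 is discarded, and counted as grade 8. In each other stage it is collected in a surrounding box whose floor is level with the rim. For a sample of $N$ atoms, we give the collector the volume $V'=Q^2N\lambda_j^3e^{q_{j+1}}$, where $\lambda_j$ is the thermal wavelength at $T_j$. If fewer than $N/Q^3$ atoms are collected, we discard them. Otherwise, since each arrives with kinetic energy below $Qk_BT_j$, their equilibrium entropy per atom obeys
\begin{equation}
s\leq\tfrac52+\ln\frac{V'Q^{3/2}}{(N/Q^3)\lambda_j^3}=q_{j+1}+\tfrac{13}{2}\ln Q+\tfrac52 .
\end{equation}
The vapour therefore has grade $j+1$.

Samples of equal grade are merged by bringing them adiabatically to the same energy per atom and removing the partition. The resulting volume per atom is no larger than the larger of the two original values. At fixed energy per atom, $s$ increases with the volume per atom, so merging preserves the grade. The same argument applies to the batches of condensate.

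The sequence begins by applying stage 1 to the initial gas. By Eq.~(\ref{eq:lever}), the number of atoms sent to grade 2 is
\begin{equation}
M\leq N_0\left[\frac{4s_0}{Q}+O(\ell^{-3})\right]. \label{eq:M}
\end{equation}
We then proceed in rounds. Each round applies stage $j$ to the $M_j$ atoms of grade $j$, for $j=1,\dots,7$, and merges the products by grade.

To count the rounds, give each atom of grade $j$ the weight $c_j=j(16-j)$, with $c_0=0$ for finished condensate. Equation~(\ref{eq:half}) implies
\begin{equation}
\phi c_{j+1}+(1-\phi)c_{j-1}-c_j\leq-1+28\delta\leq-\tfrac12 .
\end{equation}
The sum $W=\sum_{j=1}^7c_jM_j$ starts at $28M$. In each round it falls by at least half the number of atoms processed, and hence by at least $W/126$. The number processed, summed over all rounds, is thus at most $56M$. After $O(\ln Q)$ rounds fewer than $M/Q$ atoms remain in grades 1 to 7, and we discard them.

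Next consider $\sum_{j=1}^8jM_j$, where $M_8$ is the accumulated vapour from stage 7. This sum starts at $2M$ and grows by at most $2\delta$ per atom processed. Hence $8M_8\leq2M+112\delta M$, and Eq.~(\ref{eq:M}) gives
\begin{equation}
\frac{M_8}{N_0}\leq\frac{s_0}{Q}\left[1+O\left(\frac{\ln Q}{Q}\right)\right].
\end{equation}
The whole sequence lasts $O(t_*\ln\ell/\ell^3)$, which is less than $t$. Background losses, the entropy they add to waiting samples, the other discarded atoms and the final thermal fraction are all $O(\ell^{-2})$. We conclude that $1-Y\leq s_0/\ell+O(\ln\ell/\ell^2)$, which matches the ceiling and establishes Eq.~(\ref{eq:main}).

Finally, we check that the idealisations of the rate model are consistent with this limit. In each stage the elastic collision rate exceeds $\Gamma_{\rm ev}$ by a factor of order $e^y/y$, a positive power of $X$. Each sample therefore thermalises quickly once it has been compressed for its stage. All densities vanish as powers of $X$, so escaping atoms do not collide on their way out. The longest transit time across a box scales as $e^{q_7/3}/T_1\sim X^{2/3}$, up to powers of $\ell$, so the volume changes can be adiabatic and still take negligible time. A collected atom is recaptured by the inner box at a rate of order $\eta\sigma\bar vN/V'\sim\Gamma_{\rm ev}/Q^2$, where $\bar v$ is the thermal speed, which is well within the allowance $\delta$.

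\section{Conclusions}

We have derived a ceiling on the condensate yield, Eq.~(\ref{eq:ceiling}), that applies to every time-dependent trap of finite depth described by the quantum Boltzmann equation. Within the standard rate equations it is asymptotically attained, even with background and three-body losses. The optimal sequence forfeits asymptotically one third as many atoms as the best single-cloud sequence, whatever trap shape or ramp the latter uses.

The ceiling is explicit at all times, but its attainment is an asymptotic result, and the cascade of Sec.~\ref{sect:recycle} needs far larger $X$ than experiments provide. For the cloud of Ref.~\cite{Bruce}, a duration of 12~s and a lifetime of 100~s, our results place the optimal yield between 7.5\% and 50\%. Narrowing this interval, for instance with a cascade of only two or three stages, remains open.

\end{document}
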